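\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\L{{\cal L}}
\def\l{\lambda}
\def\p{\partial}
\def\SF{{\mathbb S}_{Fuchs}}
\def\SSch{{\mathbb S}_{Schottky}}
\def\SZT{{\mathbb S}_{ZT}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\reg}{reg}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short computation of the tau-functions on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We give a short proof of the theorem of Kokotov and Korotkin on the Wirtinger and Bergman tau-functions of branched coverings of ${\mathbb P}^1$, for all genera and all ramification indices. In genera $0$ and $1$ the explicit formulas follow from one application of the residue theorem. In higher genus the Fuchsian formula for the modulus square follows from the stationarity of the Liouville action, and the Schottky formula is then obtained by one integration by parts. The flatness of the defining connections is a by-product.

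\section{Introduction}

The Wirtinger and Bergman tau-functions $\tau_W$ and $\tau_B$ of a branched covering of the Riemann sphere were introduced by Kokotov and Korotkin \cite{KK}. They have since found applications to Frobenius manifolds \cite{KS, KK2} and to determinants of Laplacians \cite{HKK, KaK, Liou}. The purpose of this paper is to simplify their computation.

To describe the result, consider an $N$-fold covering $\L$ of genus $g$ with finite branch points $\l_1,\dots,\l_M$ and ramification indices $r_1,\dots,r_M$. The Wirtinger and Bergman projective connections of $\L$ define two connections $d_W$ and $d_B$ in the trivial line bundle over the space of such coverings. The main theorem of \cite{KK} (Theorems 1--3, 5, 6, 9, 10 and Corollary 3 there) asserts that these connections are flat and computes their horizontal sections $\tau_W$ and $\tau_B$. In genus $1$
\begin{equation}\label{i1}
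\tau_W=\frac{\prod_{k=1}^N h_k^{1/6}}{\prod_{m=1}^M f_m^{(r_m-1)/12}}\;,
\end{equation}
where $f_m$ and $h_k$ are the values of a holomorphic differential, in the natural local parameters, at the ramification points and at the points over infinity. A similar formula holds in genus $0$. In genus $g>1$, up to constant factors,
\begin{equation}\label{i2}
|\tau_B|^2=e^{-\SF/6}\,\frac{\det\Delta}{\det\Im\,{\mathbb B}}=e^{-\SSch/6}\,|\det\bar\p|^2\;,
\end{equation}
and $\tau_W/\tau_B$ is a power of the product of the even theta-constants. Here $\SF$ is a regularized Liouville action of the hyperbolic metric and $\SSch$ is a regularized Dirichlet integral attached to the Schottky uniformization. We prove all these statements. The definition of $\SF$ in the arXiv text of \cite{KK} needs a correction of one sign and one coefficient; Remark \ref{misprint} shows that (\ref{i2}) fails without it.

The proof in \cite{KK} first establishes flatness. It then differentiates three regularized integrals (flat, Schottky and Fuchsian) one after another, each time by means of an Ahlfors-type lemma and asymptotic expansions of contour integrals at the ramification points. For $g\leq 1$ Kokotov and Strachan \cite{KS} found a purely holomorphic proof, which allows multiple poles but assumes that all $r_m=2$. It uses the Rauch formula, the explicit Bergman kernel, a summation over the critical points and a calculation with Taylor coefficients. For $g>1$ we know of no proof of (\ref{i2}) shorter than the original one. Other formulas for $\tau_B$ have been found since, in terms of prime forms \cite{KK2}, of a Chern--Simons invariant and a regularized Polyakov integral \cite{MP}, and of conical Laplacians \cite{HKK, KaK, Liou}. We use none of them.

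Our proof consists of three lemmas. For $g\leq1$ let $U$ be the uniformizing coordinate and $u=\ln(dU/d\l)$. The differential equation for $\tau_W$ is just the statement that the residues of $(\p u/\p\l_m)\,du$ add up to zero (Lemma \ref{Lres}). For $g>1$ we move a branch point by translating a small disc around it. The action is stationary at the hyperbolic metric, so the variation of this metric never has to be computed, and the remaining terms are supported away from the ramification points (Lemma \ref{Lfuchs}). The integral $\SSch$ is not differentiated at all. The Stokes theorem expresses $\SSch-\SF$ through the action of Zograf and Takhtajan (Lemma \ref{Lsch}); a direct proof of this relation was asked for at the end of \cite{KK}.

Besides textbook material we quote three results, none of which concerns branched coverings: the Rauch formula (\ref{rauch}), the variation (\ref{zt}) of $\det\Delta$ on the Teichm\"uller space, and Zograf's formula (\ref{zograf}), which defines $|\det\bar\p|$. All three are quoted in \cite{KK} as well.

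The devices used in higher genus are not new in themselves. Moving a conical point by a cut-off translation is used in \cite{HKK, KaK, Liou}. The stationarity of the action is used by Cantini, Menotti and Seminara \cite{CMS} in their work on Polyakov's conjecture. That the response of the Liouville action to a Beltrami differential is the stress-energy tensor is well known; see \cite{ZT3} and \cite[Appendix B]{TT}. Lemma \ref{Lsch} is the familiar computation of the change of this action under a conformal rescaling, carried out for a singular metric.

Section 2 contains the definitions and the variational formulas. Genera $0$ and $1$ are treated in Section 3, and higher genus in Section 4.

\section{Branched coverings and their tau-functions}

\subsection{The Hurwitz spaces}

Let $p:\L\to{\mathbb P}^1$ be a holomorphic map of degree $N$ from a compact Riemann surface of genus $g$; we write $\l=p(P)$. Its ramification points $P_1,\dots,P_M$ have indices $r_m\geq2$, and the branch points $\l_m=p(P_m)$ are assumed finite and distinct. Moving the $\l_m$ with the monodromy kept fixed, one gets a holomorphic family of coverings. The $\l_m$ are local coordinates on the component ${\cal U}(\L)$ of the Hurwitz space which contains $\L$, and on the space $\hat{\cal U}(\L)$ of such coverings equipped with a canonical basis of cycles. We put $\p_m=\p/\p\l_m$.

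It is convenient to treat the zeros and the poles of $d\l$ together. Write its divisor as $\sum_{j=1}^{M+N}d_jQ_j$ and choose local parameters $x_j$ as follows:
$$
\begin{array}{llll}
Q_m=P_m, & d_m=r_m-1, & x_m=(\l-\l_m)^{1/r_m}, & m=1,\dots,M,\\[2pt]
Q_{M+k}=\infty^{(k)},\quad & d_{M+k}=-2,\quad & x_{M+k}=1/\l, & k=1,\dots,N,
\end{array}
$$
where $\infty^{(k)}$ are the points of $p^{-1}(\infty)$. In both cases
\begin{equation}\label{dl}
d\l=(d_j+1)\,x_j^{d_j}\,dx_j\;.
\end{equation}
Together with the branch points, $x_j$ is a holomorphic coordinate on the total space of the family near $Q_j$; elsewhere $\l$ plays this role. As in any holomorphic family, the normalized differentials of the first and second kind depend holomorphically on the parameters.

\subsection{The projective connections}

Let $v_1,\dots,v_g$ be the normalized holomorphic differentials and ${\mathbb B}$ their matrix of $b$-periods. The Bergman kernel $B$ is the symmetric bidifferential with zero $a$-periods whose only singularity is on the diagonal, where
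$$
B(x,y)=\Big(\frac1{(x-y)^2}+\frac16S_B(x)+o(1)\Big)dx\,dy,\qquad y\to x\;.
$$
This expansion defines the Bergman projective connection $S_B$. The Wirtinger projective connection is
\begin{equation}\label{SW}
S_W=S_B+\frac{12}{4^g+2^g}\sum_{k,l=1}^g v_kv_l\,\frac{\p^2}{\p z_k\p z_l}
\ln\prod_{\beta\ {\rm even}}\Theta[\beta](z\,|\,{\mathbb B})\Big|_{z=0}\;.
\end{equation}
It is defined on the subset ${\cal U}'(\L)\subset{\cal U}(\L)$ where the product
$$\Pi=\prod_{\beta\ {\rm even}}\Theta[\beta](0\,|\,{\mathbb B})$$
is nonzero, and it is independent of the basis of cycles \cite{Fay, Tyurin}. For $g=0$ we put $\Pi=1$ and $S_W=S_B$.

Any holomorphic projective connection $S$ transforms by the rule $S(\l)=S(x)(dx/d\l)^2+\{x,\l\}$, where the braces denote the Schwarzian derivative. For $x=x_m$ and $r=r_m$ this reads
$$
S(\l)\,d\l=\Big(\frac{S(x)}{r\,x^{r-1}}+\frac{r^2-1}{2r\,x^{r+1}}\Big)dx\;,
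\qquad\text{so that}\qquad
\res_{P_m}S(\l)\,d\l=\frac1{r\,(r-2)!}\,\frac{d^{\,r-2}S(x)}{dx^{r-2}}\Big|_{x=0}\;.
$$
Hence the connection coefficients of \cite{KK} can be written as
\begin{equation}\label{AB}
{\cal A}_m=-\frac16\res_{P_m}S_W(\l)\,d\l\;,\qquad
{\cal B}_m=-\frac16\res_{P_m}S_B(\l)\,d\l\;.
\end{equation}
They are holomorphic functions of the branch points.

\subsection{Variational formulas}\label{var}

For a local coordinate $x$ put $dS_x=\frac i2\,dx\wedge d\bar x$, and abbreviate $dS_\l$ to $dS$. Let $\delta_\mu$ denote the derivative $\p/\p t$ at $t=0$ along a family of complex structures with Beltrami differentials $t\mu+O(|t|^2)$, $t\in{\mathbb C}$. The Rauch formula \cite{Rauch, Fay} states that
\begin{equation}\label{rauch}
\delta_\mu{\mathbb B}_{kl}=-2i\int_\L v_k(x)v_l(x)\,\mu(x)\,dS_x\;.
\end{equation}
For $g>1$ let $\det\Delta$ be the zeta-regularized determinant, with the zero eigenvalue omitted, of the nonnegative Laplacian of the metric of curvature $-1$. Let $S_F(x)=\{z,x\}$, where $z$ is the coordinate on the upper half-plane covering $\L$. The formula of Zograf and Takhtajan \cite{ZT4} (see also \cite{Fay}) states that
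\begin{equation}\label{zt}
\delta_\mu\ln\frac{\det\Delta}{\det\Im\,{\mathbb B}}=\frac1{6\pi}\int_\L\big(S_B(x)-S_F(x)\big)\mu(x)\,dS_x\;.
\end{equation}

We realize the motion of $\l_m$ on a fixed smooth surface. Take a small disc $V=\{|x_m|<\delta\}$ and a smooth real function $\eta$ of $|x_m|$ which has compact support in $V$ and equals $1$ near $P_m$. Extend it by zero to $\L$, and for small $t\in{\mathbb C}$ put
\begin{equation}\label{w}
w=\l+t\eta\;.
\end{equation}
On $V$ the map $w$ is $p$ followed by a diffeomorphism of the disc $p(V)$, which is the identity near the boundary and the translation by $t$ near the center. Therefore $w:\L\to{\mathbb P}^1$, with the complex structure pulled back from ${\mathbb P}^1$, is the covering $\L_t$ in which $\l_m$ is replaced by $\l_m+t$. {\it The points $Q_j$, and the parameters $x_j$ near them, do not depend on $t$.}

Since $w_{\bar\l}/w_\l=t\eta_{\bar\l}+O(|t|^2)$, on functions of moduli we have $\p_m=\delta_\mu$ with $\mu(\l)=\eta_{\bar\l}$. If $q$ is holomorphic in $V\setminus\{P_m\}$, the Stokes theorem for the form $\eta q\,d\l$ gives
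\begin{equation}\label{cauchy}
\int_\L q\,\eta_{\bar\l}\,dS=-\pi\res_{P_m}q\,d\l\;.
\end{equation}
Thus (\ref{rauch}) and (\ref{zt}) become
\begin{equation}\label{rauchm}
\p_m{\mathbb B}_{kl}=2\pi i\,\res_{P_m}\frac{v_kv_l}{d\l}\;,
\end{equation}
\begin{equation}\label{ztm}
\p_m\ln\frac{\det\Delta}{\det\Im\,{\mathbb B}}={\cal B}_m+\frac16\res_{P_m}S_F(\l)\,d\l\;.
\end{equation}

\subsection{The Wirtinger and Bergman tau-functions}

Consider the connections
$$
d_W=d-\sum_{m=1}^M{\cal A}_m\,d\l_m\;,\qquad d_B=d-\sum_{m=1}^M{\cal B}_m\,d\l_m
$$
in the trivial line bundles over ${\cal U}'(\L)$ and $\hat{\cal U}(\L)$ respectively. Their flatness is part of Theorems \ref{T1} and \ref{T2} below. Their monodromy characters then define the Wirtinger and Bergman line bundles, and the tau-functions are the horizontal sections of these bundles. In other words, they are the (possibly multivalued) nowhere vanishing holomorphic solutions of
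$$
\p_m\ln\tau_W={\cal A}_m\;,\qquad \p_m\ln\tau_B={\cal B}_m\;,\qquad m=1,\dots,M\;.
$$
All formulas for tau-functions are understood up to a nonzero constant factor.

By the heat equation, $\p_m\Theta[\beta]=\frac1{4\pi i}\sum_{k,l}\Theta[\beta]_{z_kz_l}\,\p_m{\mathbb B}_{kl}$. The first derivatives of an even theta-function vanish at $z=0$, so (\ref{SW}) and (\ref{rauchm}) give ${\cal A}_m-{\cal B}_m=-\frac4{4^g+2^g}\,\p_m\ln\Pi$. Hence, where $\Pi\neq0$, one connection is flat if and only if the other is, and then
\begin{equation}\label{link}
\tau_W=\tau_B\,\Pi^{-4/(4^g+2^g)}\;.
\end{equation}

\section{Rational and elliptic coverings}

For $g=0$ let $U:\L\to{\mathbb P}^1$ be the biholomorphic map with $U=\l+o(1)$ at $\infty^{(1)}$. For $g=1$ let $U=\int^Pv_1$. In both cases $\Pi\neq0$, the differential $dU$ depends holomorphically on the branch points, and
\begin{equation}\label{SWU}
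S_W(x)=\{U,x\}\;.
\end{equation}
Indeed, (\ref{SWU}) says that $S_W$ vanishes in the coordinate $z=U$. For $g=0$ this holds because $B=dz\,dz'/(z-z')^2$. For $g=1$ we have $B=d_zd_{z'}\ln\theta_1(z-z')$, whence
$$S_W(z)=-2\,\frac{\theta_1'''(0)}{\theta_1'(0)}+2\sum_{k=2}^4\frac{\theta_k''(0)}{\theta_k(0)}\;.$$
This vanishes by the heat equation and the Jacobi identity $\theta_1'(0)=\pi\theta_2(0)\theta_3(0)\theta_4(0)$, differentiated logarithmically with respect to the period.

Let $J$ be the set of all indices $j$, except that for $g=0$ the index of $\infty^{(1)}$ is omitted. For $j\in J$ write $dU=f_j(x_j)\,dx_j$ near $Q_j$. The function $f_j$ is holomorphic and $f_j(0)\neq0$.

\begin{lemma}\label{Lres}
For every $m=1,\dots,M$
$$
\res_{P_m}\{U,\l\}\,d\l=\frac12\,\p_m\sum_{j\in J}d_j\ln f_j(0)\;.
$$
\end{lemma}

{\bf Proof.} Put $u=\ln(dU/d\l)$, and let $\dot u$ be its derivative with respect to $\l_m$ at fixed $\l$. The functions $u_\l$ and $\dot u$ are single-valued and meromorphic on $\L$. The zeros and poles of $dU/d\l$ are the points $Q_j$ with $j\in J$, so the differential $\dot u\,du$ is holomorphic elsewhere. Near such a point, by (\ref{dl}),
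$$
u=\ln f_j(x_j)-d_j\ln x_j+{\rm const}\;,
$$
so $du$ has a simple pole with residue $-d_j$. For $j\neq m$ the parameter $x_j$ is a function of $\l$ which does not involve $\l_m$, while $x_m$ is a function of $\l-\l_m$. Therefore
$$
\dot u=(\p_m\ln f_j)(x_j)-\delta_{jm}\,u_\l\;,
$$
where $\p_m$ is taken at fixed $x_j$, and the first term is holomorphic. The residue theorem for $\dot u\,du$ now reads
$$
0=-\sum_{j\in J}d_j\,\p_m\ln f_j(0)-\res_{P_m}u_\l^2\,d\l\;.
$$
It remains to note that $\{U,\l\}\,d\l=d(u_\l)-\frac12u_\l^2\,d\l$ and that $d(u_\l)$ has no residues. $\square$

\begin{theorem}\label{T1}
For $g=0$ and $g=1$ the connections $d_W$ and $d_B$ are flat, and
\begin{equation}\label{low}
\tau_W=\prod_{j\in J}f_j(0)^{-d_j/12}
=\frac{\prod_k h_k^{1/6}}{\prod_{m=1}^M f_m(0)^{(r_m-1)/12}}\;,\qquad h_k=f_{M+k}(0)\;.
\end{equation}
Here $k$ runs from $2$ to $N$ if $g=0$, and from $1$ to $N$ if $g=1$. Moreover, $\tau_B=\tau_W$ for $g=0$ and $\tau_B=\theta_1'(0\,|\,{\mathbb B})^{2/3}\,\tau_W$ for $g=1$.
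\end{theorem}

{\bf Proof.} Each local branch of the product is holomorphic and nowhere zero. By (\ref{AB}), (\ref{SWU}) and Lemma \ref{Lres} its logarithmic derivatives are the ${\cal A}_m$. So it is a horizontal section of $d_W$, and $d_W$ is flat. The statements about $d_B$ and $\tau_B$ follow from (\ref{link}) and the Jacobi identity. $\square$

\medskip
Since $\sum_{j\in J}d_j=0$, the product (\ref{low}) is unchanged when $U$ is replaced by $aU+b$. Thus one may use any holomorphic differential $dU\neq0$ in genus $1$, and any biholomorphic map with $U(\infty^{(1)})=\infty$ in genus $0$.

\begin{remark}{\rm
The same proof covers the multiple poles allowed in \cite{KS}. At a pole of order $k$ one takes $x_j=\l^{-1/k}$ and $d_j=-k-1$, and (\ref{dl}) still holds. In genus $0$ one normalizes $U=\l^{1/k}+o(1)$ at the distinguished pole. Then $\dot u$ vanishes there, and this point again contributes no residue.}
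\end{remark}

\section{Coverings of higher genus}

Throughout this section $g>1$. In view of (\ref{ztm}), we need a real potential for the residues of the Fuchsian projective connection.

\subsection{The Fuchsian uniformization and the Liouville action}

Write the metric of curvature $-1$ as $e^\chi|d\l|^2$ away from the points $Q_j$, and as $e^{\chi^{(j)}}|dx_j|^2$ near $Q_j$. From $e^\chi=|z_\l|^2/(\Im z)^2$ one gets the classical relations
\begin{equation}\label{liouv}
\chi_{\l\bar\l}=\frac12e^\chi\;,\qquad S_F(\l)=\chi_{\l\l}-\frac12\chi_\l^2\;.
\end{equation}
The functions $\chi^{(j)}$ are smooth, and by (\ref{dl})
\begin{equation}\label{chiloc}
\chi=\chi^{(j)}(x_j)-d_j\ln|x_j|^2-2\ln|d_j+1|\;.
\end{equation}

Let $\L_\rho$ be the surface $\L$ with the discs $|x_j|<\varepsilon_j$ removed, where $\varepsilon_m=\rho^{1/r_m}$ and $\varepsilon_{M+k}=\rho$. As in \cite{KK}, put
$$
\reg\int_\L=\lim_{\rho\to0}\Big(\int_{\L_\rho}+\ \kappa_\rho\Big)\;,\qquad
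\kappa_\rho=2\pi\sum_jd_j^2\ln\varepsilon_j=2\pi\Big(4N+\sum_{m=1}^M\frac{(r_m-1)^2}{r_m}\Big)\ln\rho\;,
$$
and define
\begin{equation}\label{SF}
\SF=\sum_{j=1}^{M+N}d_j\,\chi^{(j)}(0)-\frac1{2\pi}\reg\int_\L\big(|\chi_\l|^2+e^\chi\big)\,dS\;.
\end{equation}
The limit exists because near $Q_j$ the integrand is $\big(d_j^2|x_j|^{-2}+O(|x_j|^{-1})\big)dS_{x_j}$.

The sum in (\ref{SF}) makes the action stationary under conformal changes of the metric. Namely, for every smooth complex function $\sigma$ on $\L$
\begin{equation}\label{stat}
\sum_jd_j\,\sigma(Q_j)-\frac1{2\pi}\int_\L\big(\chi_\l\sigma_{\bar\l}+\chi_{\bar\l}\sigma_\l+e^\chi\sigma\big)\,dS=0\;.
\end{equation}
To see this we may assume that $\sigma$ is real. By (\ref{liouv}), the Stokes theorem and (\ref{chiloc}),
$$
\int_\L\Big(\chi_\l\sigma_{\bar\l}+\frac12e^\chi\sigma\Big)dS
=\lim_{\rho\to0}\frac1{2i}\oint_{\p\L_\rho}\sigma\chi_\l\,d\l=\pi\sum_jd_j\,\sigma(Q_j)\;,
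$$
the small circles being oriented clockwise. Adding the complex conjugate gives (\ref{stat}).

\begin{lemma}\label{Lfuchs}
For every $m=1,\dots,M$
$$\p_m\SF=\res_{P_m}S_F(\l)\,d\l\;.$$
\end{lemma}

{\bf Proof.} We use the deformation (\ref{w}). Since $dw=d\l$ near every $Q_j$, the metric $e^\chi|dw|^2$ is smooth and nondegenerate on the whole surface, and it is conformal on $\L_t$. Hence the hyperbolic metric of $\L_t$ is $e^{\chi+s_t}|dw|^2$, where $s_t$ is a smooth function on $\L$ and $s_0=0$. The linearization of the curvature equation for $s_t$ at $t=0$ is the invertible operator $\Delta+2$. By the implicit function theorem $s_t$ is therefore smooth in $t$, and the same holds when all the branch points move at once.

The parameters $x_j$, and with them the domains $\L_\rho$ for small $\rho$, do not depend on $t$. So
$$
\SF(\L_t)=\sum_jd_j\big(\chi^{(j)}(0)+s_t(Q_j)\big)
-\frac1{2\pi}\reg\int_\L\Big(|(\chi+s_t)_w|^2+e^{\chi+s_t}\Big)dS_w\;.
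$$
Near $Q_j$ the $t$-dependent part of the integrand and its derivatives in $t,\bar t$ are $O(|x_j|^{-1})\,dS_{x_j}$, uniformly in $t$. Thus $\SF$ is smooth and we may differentiate under the integral sign.

The parameter $t$ enters through $s_t$ and through $w$. At $t=0$ the contribution of $s_t$ is the left-hand side of (\ref{stat}) with $\sigma=\p_ts_t|_{t=0}$, so it vanishes. To find the contribution of $w$, apply $\p_t$ to $d\chi=\chi_w\,dw+\chi_{\bar w}\,d\bar w$ and to $dS_w=\frac i2\,dw\wedge d\bar w$. Since $\p_tw=\eta$ and $\p_t\bar w=0$, at $t=0$ we get
$$
\p_t\chi_w=-\eta_\l\chi_\l\;,\qquad \p_t\chi_{\bar w}=-\eta_{\bar\l}\chi_\l\;,\qquad \p_t\,dS_w=\eta_\l\,dS\;.
$$
Consequently
$$
\p_m\SF=\frac1{2\pi}\int_\L\big(\chi_\l^2\,\eta_{\bar\l}-e^\chi\eta_\l\big)\,dS\;.
$$
The derivatives of $\eta$ vanish near all the points $Q_j$, so we can integrate by parts twice without boundary terms:
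$\int e^\chi\eta_\l\,dS=2\int\chi_{\l\bar\l}\,\eta_\l\,dS=2\int\chi_{\l\l}\,\eta_{\bar\l}\,dS$. By (\ref{liouv}) and (\ref{cauchy}),
$$
\p_m\SF=-\frac1\pi\int_\L S_F(\l)\,\eta_{\bar\l}\,dS=\res_{P_m}S_F(\l)\,d\l\;.\qquad\square
$$

\subsection{The Schottky uniformization and the Dirichlet integral}

Uniformize $\L$ by a normalized marked Schottky group with generators $L_1,\dots,L_g$ acting in the $\omega$-plane. In particular, $L_1$ is a dilation and $\omega=\infty$ is a limit point. Let $D$ be a fundamental region with oriented boundary $\sum_k\big(c_k-L_k(c_k)\big)$, where the smooth curves $c_k$ project to the $a$-cycles and avoid the points over the $Q_j$. We regard $\l$ and $\chi$ as automorphic functions of $\omega$ and put
$$
\phi=\ln\Big|\frac{d\omega}{d\l}\Big|^2\;,\qquad \psi=\chi-\phi\;,\qquad
\alpha_k=\frac{L_k''}{L_k'}\,d\omega-\frac{\overline{L_k''}}{\overline{L_k'}}\,d\bar\omega\;.
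$$
Thus $e^\psi|d\omega|^2$ is the hyperbolic metric, and $\alpha_1=0$. Let $l_k$ be the lower left entry of $L_k\in{\rm PSL}(2,{\mathbb C})$. The Dirichlet integral of \cite{KK} is
\begin{equation}\label{SS}
\SSch=\frac1{2\pi}\reg\int_D|\phi_\l|^2\,dS
-\frac i{4\pi}\sum_{k=2}^g\oint_{c_k}\big(\phi+\ln|L_k'|\big)\alpha_k+2\sum_{k=2}^g\ln|l_k|^2\;.
\end{equation}
(We have merged the three contour integrals written there, using $\oint_{c_k}d\ln^2|L_k'|=0$.) The Liouville action of Zograf and Takhtajan \cite{ZT3} is
\begin{equation}\label{SZT}
\SZT=\int_D\big(|\psi_\omega|^2+e^\psi\big)\,dS_\omega
+\frac i2\sum_{k=2}^g\oint_{c_k}\big(\psi-\ln|L_k'|\big)\alpha_k+4\pi\sum_{k=2}^g\ln|l_k|^2\;.
\end{equation}
The determinant $\det\bar\p$ is Zograf's holomorphic function on the Schottky space (\cite{Zograf}; see also \cite[Theorem 1]{MT}). It is defined, up to a constant factor, by
\begin{equation}\label{zograf}
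\frac{\det\Delta}{\det\Im\,{\mathbb B}}=C_g\,e^{-\SZT/(12\pi)}\,|\det\bar\p|^2\;,
\end{equation}
where $C_g>0$ depends only on the genus.

\begin{lemma}\label{Lsch}
The three functionals are related by
$$
\SSch-\SF=\frac1{2\pi}\,\SZT-2\sum_{m=1}^M(r_m-1)\ln r_m\;.
$$
\end{lemma}

{\bf Proof.} Let $D_\rho$ be the part of $D$ lying over $\L_\rho$, and put $\gamma=\phi_\l\,d\l-\phi_{\bar\l}\,d\bar\l$. Since $\psi=\chi-\phi$ and $\phi$ is harmonic on $D_\rho$, we have there
$$
\big(|\psi_\omega|^2+e^\psi\big)\,dS_\omega-|\phi_\l|^2\,dS=\big(|\chi_\l|^2+e^\chi\big)\,dS-\frac1{2i}\,d(\chi\gamma)\;.
$$
By (\ref{SS}), (\ref{SZT}) and the Stokes theorem,
\begin{equation}\label{diff}
\SZT-2\pi\SSch=\lim_{\rho\to0}\Big(\int_{\L_\rho}\big(|\chi_\l|^2+e^\chi\big)dS-\kappa_\rho-\frac1{2i}\oint_{\p D_\rho}\chi\gamma\Big)
+\frac i2\sum_{k}\oint_{c_k}\chi\alpha_k\;.
\end{equation}

Let us evaluate $\frac1{2i}\oint_{\p D_\rho}\chi\gamma$. We have $\chi\circ L_k=\chi$ and $\phi\circ L_k=\phi+\ln|L_k'|^2$, so $L_k^*\gamma=\gamma+\alpha_k$. The pair of curves $c_k$, $-L_k(c_k)$ therefore contributes $\frac i2\oint_{c_k}\chi\alpha_k$, and these terms cancel the last sum in (\ref{diff}). Near $Q_j$ the form $\gamma$ equals $-2id_j\,d\arg x_j$ plus a smooth form. By (\ref{chiloc}) the clockwise circles $|x_j|=\varepsilon_j$ together contribute
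$$
2\pi\sum_jd_j\,\chi^{(j)}(0)-2\kappa_\rho-4\pi\sum_{m=1}^M(r_m-1)\ln r_m+o(1)\;.
$$
Hence the right-hand side of (\ref{diff}) equals $-2\pi\SF+4\pi\sum_m(r_m-1)\ln r_m$. $\square$

\subsection{The modulus square of the tau-functions}

\begin{theorem}\label{T2}
For $g>1$ the connections $d_B$ on $\hat{\cal U}(\L)$ and $d_W$ on ${\cal U}'(\L)$ are flat. Up to constant factors,
\begin{equation}\label{high}
|\tau_B|^2=e^{-\SF/6}\,\frac{\det\Delta}{\det\Im\,{\mathbb B}}=e^{-\SSch/6}\,|\det\bar\p|^2\;,
\end{equation}
\begin{equation}\label{highW}
|\tau_W|^2=|\tau_B|^2\prod_{\beta\ {\rm even}}\big|\Theta[\beta](0\,|\,{\mathbb B})\big|^{-8/(4^g+2^g)}\;.
\end{equation}
\end{theorem}

{\bf Proof.} By (\ref{ztm}) and Lemma \ref{Lfuchs}, the smooth real function
$$\Phi=\ln\frac{\det\Delta}{\det\Im\,{\mathbb B}}-\frac16\,\SF$$
satisfies $\p_m\Phi={\cal B}_m$ for all $m$. Hence $\p_n{\cal B}_m=\p_m{\cal B}_n$, and since the ${\cal B}_m$ are holomorphic, $d_B$ is flat. The real function $\ln|\tau_B|^2-\Phi$ is annihilated by every $\p_m$, so it is constant. This is the first equality in (\ref{high}). The second follows from Lemma \ref{Lsch} and (\ref{zograf}). The flatness of $d_W$ and formula (\ref{highW}) follow from (\ref{link}). $\square$

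\begin{remark}\label{misprint}{\rm
In the arXiv text of \cite{KK} the Fuchsian action is printed as
$$
{\mathbb S}^*=\frac1{2\pi}\reg\int_\L\big(|\chi_\l|^2+e^\chi\big)\,dS
+2\sum_{m=1}^M(r_m-1)\chi^{(m)}(0)-2\sum_{k=1}^N\chi^{(M+k)}(0)\;.
$$
This differs from (\ref{SF}) in the sign of the integral and in the factor $2$ before the first sum. A homogeneity check shows that the theorem cannot hold with ${\mathbb S}^*$. Replace $\l$ by $a\l$ with $a>0$, which does not change the Riemann surface. The quantities $\chi^{(m)}(0)$, $\chi^{(M+k)}(0)$ and $\frac1{2\pi}\reg\int$ change respectively by
$$
-\frac2{r_m}\ln a\;,\qquad 2\ln a\;,\qquad \Big(\sum_{m=1}^M\frac{(r_m-1)^2}{r_m}-4N\Big)\ln a\;.
$$
For two-fold coverings of genus $2$ it follows that $e^{-\SF/6}$ has degree $3/2$, whereas $e^{-{\mathbb S}^*/6}$ has degree $25/6$. For these coverings $\tau_W=\prod_{m<n}(\l_m-\l_n)^{1/20}$, as is shown in \cite{KK} by means of the Thomae formulas. So $|\tau_W|^2$ has degree $3/2$. The Schottky formula of \cite{KK} holds exactly as printed.}
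\end{remark}

\begin{remark}{\rm
In \cite{KK} the derivative $\p_m$ is identified with a Beltrami differential by using $b$-periods as coordinates on the Teichm\"uller space, and this step is carried out at non-hyperelliptic surfaces only. The deformation (\ref{w}) applies to every covering.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{CMS} L. Cantini, P. Menotti, D. Seminara, Liouville theory, accessory parameters and 2+1 dimensional gravity, Nucl. Phys. B {\bf 638} (2002); arXiv:hep-th/0203103.

\bibitem{Fay} J. Fay, Kernel functions, analytic torsion, and moduli spaces, Mem. Amer. Math. Soc. {\bf 96} (1992), no. 464.

\bibitem{HKK} L. Hillairet, V. Kalvin, A. Kokotov, Moduli spaces of meromorphic functions and determinant of the Laplacian, Trans. Amer. Math. Soc. {\bf 370} (2018).

\bibitem{KaK} V. Kalvin, A. Kokotov, Metrics of constant positive curvature with conical singularities, Hurwitz spaces, and $\det\Delta$, Int. Math. Res. Not. (2019).

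\bibitem{KK} A. Kokotov, D. Korotkin, Tau-functions on Hurwitz spaces, Math. Phys. Anal. Geom. {\bf 7} (2004), 47--96; arXiv:math-ph/0202034.

\bibitem{KK2} A. Kokotov, D. Korotkin, Isomonodromic tau-function of Hurwitz Frobenius manifolds and its applications, Int. Math. Res. Not. (2006); arXiv:math-ph/0310008.

\bibitem{KS} A. Kokotov, I. A. B. Strachan, On the isomonodromic tau-function for the Hurwitz spaces of branched coverings of genus zero and one, Math. Res. Lett. {\bf 12} (2005); arXiv:math-ph/0402056.

\bibitem{Liou} J.-M. Liou, Spectral geometry of Hurwitz spaces with arbitrary ramification, arXiv:2609.19604.

\bibitem{MP} A. McIntyre, J. Park, Tau function and Chern--Simons invariant, Adv. Math. {\bf 262} (2014); arXiv:1209.4158.

\bibitem{MT} A. McIntyre, L. A. Takhtajan, Holomorphic factorization of determinants of Laplacians on Riemann surfaces and a higher genus generalization of Kronecker's first limit formula, Geom. Funct. Anal. {\bf 16} (2006); arXiv:math/0410294.

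\bibitem{Rauch} H. E. Rauch, On the transcendental moduli of algebraic Riemann surfaces, Proc. Nat. Acad. Sci. USA {\bf 41} (1955), 42--49.

\bibitem{TT} L. A. Takhtajan, L.-P. Teo, Quantum Liouville theory in the background field formalism I. Compact Riemann surfaces, Commun. Math. Phys. {\bf 268} (2006); arXiv:hep-th/0508188.

\bibitem{Tyurin} A. N. Tyurin, On periods of quadratic differentials, Russian Math. Surveys {\bf 33} (1978), no. 6.

\bibitem{Zograf} P. G. Zograf, Liouville action on moduli spaces and uniformization of degenerate Riemann surfaces, Leningrad Math. J. {\bf 1} (1990), 941--965.

\bibitem{ZT3} P. G. Zograf, L. A. Takhtajan, On uniformization of Riemann surfaces and the Weil--Petersson metric on Teichm\"uller and Schottky spaces, Math. USSR Sbornik {\bf 60} (1988), 297--313.

\bibitem{ZT4} P. G. Zograf, L. A. Takhtajan, The potential of the Weil--Petersson metric on Torelli space, Zap. Nauchn. Sem. LOMI {\bf 160} (1987), 110--120.

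\end{thebibliography}

\end{document}
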